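\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pb{\mathbb P}
\def\FF{\mathfrak F}
\def\PP{\mathcal P}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\DeclareMathOperator{\lcs}{lcs}

\title{Standardness of random walks in some zero entropy sceneries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random walk along the orbits of an ergodic transformation $T$ has a dyadic filtration of pasts. Work of Feldman, Heicklen, Hoffman and Rudolph left open whether this filtration is standard in the sense of Vershik exactly when $T$ is standard in the sense of Kakutani equivalence, that is, loosely Kronecker. We show that neither property implies the other. Every Kakutani class contains a transformation with a nonstandard filtration. There is also a transformation $T$ that is not loosely Bernoulli, although its filtration is standard and its $[T,T^{-1}]$ automorphism is Bernoulli. Finally, we prove that the filtration is standard for all systems of finite rank and for horocycle maps on compact quotients.
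\end{abstract}

\section{Introduction}

Two classification theories of the 1970s each singled out a simplest object and called it \emph{standard}. The first is A.~Vershik's theory of filtrations \cite{V95}, \cite{V17}. A decreasing sequence of $\sigma$-algebras is \emph{dyadic} if each term is obtained from the next one by adjoining an independent fair coin. It is \emph{standard} if it is isomorphic to the sequence of tails of a fair coin-tossing process. Vershik discovered that a trivial intersection is not enough for this. The second is the theory of Kakutani equivalence, due to J.~Feldman \cite{Fe}, A.~Katok \cite{Ka} and D.~Ornstein, D.~Rudolph and B.~Weiss \cite{ORW}. Its standard objects are the transformations that are Kakutani equivalent to an irrational rotation. These are the loosely Bernoulli transformations of entropy zero, and we call them \emph{loosely Kronecker}.

The two theories meet in the study of random walks in random scenery. Let $T$ be an ergodic automorphism of a nonatomic Lebesgue space $(\Omega,\mu)$. The skew products
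\[
[T,\Id]\ \text{ and }\ [T,T^{-1}]:\qquad \big((\xi_t)_t,x\big)\mapsto\big((\xi_{t+1})_t,T^{\xi_0}x\big)
\]
are defined over fair coin tossing with $\xi_t\in\{0,1\}$ and $\xi_t\in\{\pm1\}$, respectively. Over one-sided sequences they are endomorphisms, and over two-sided sequences they are automorphisms. Let $\FF(T)$ be the dyadic filtration formed by the preimages of the full $\sigma$-algebra under the powers of the endomorphism $[T,\Id]$. Its intersection is trivial (cf.\ \cite{Me}). The corresponding filtration of $[T,T^{-1}]$ is $\FF(T^2)$.

For which $T$ is $\FF(T)$ standard? This is a basic case of the standardness problem for Markov chains with infinitely many states, which Vershik singles out in \cite[Section 4.2]{V15}. Confirming a conjecture of his, D.~Heicklen and C.~Hoffman \cite{HH} showed that sceneries of positive entropy give nonstandard filtrations (see also \cite{HHR}). Feldman and Rudolph \cite{FR} proved that $\FF(T)$ is standard if $T$ has rank one. Hoffman \cite{Ho} found a zero entropy $T$ with $\FF(T)$ nonstandard, by modifying Feldman's example of a transformation that is not loosely Bernoulli. Hoffman and Rudolph \cite{HR} proved standardness when $T$ has zero entropy and the automorphism $[T,\Id]$ is Bernoulli, a hypothesis that forces $T$ to be loosely Kronecker.

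These results leave open whether the two notions of standardness agree, that is, whether $\FF(T)$ is standard if and only if $T$ is loosely Kronecker. To our knowledge neither implication has been decided. We show that both are false.

\begin{theorem}\label{thm:non}
There is a loosely Kronecker transformation $T$ for which $\FF(T)$ is not standard. Moreover, every ergodic transformation is Kakutani equivalent to one whose filtration is not standard.
\end{theorem}

At each stage of the construction we take one random word and stretch it at many slightly different rates. The resulting words are close in the $\bar f$-metric. Two coupled walkers, however, can exploit this closeness only by ending near a line of slope different from $1$, and this is unlikely for a martingale. The random choice of blocks is a familiar device (see e.g.\ \cite{FRW}, \cite{BKW}). Stretching a word at different rates is used in \cite{BKW} to separate blocks in the Hamming metric.

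Our counterexample to the other implication also bears on the Bernoulli property. S.~Kalikow \cite{Kal} proved that the automorphism $[T,T^{-1}]$ is not loosely Bernoulli when $T$ is a Bernoulli shift. In entropy zero, skew products of this kind can be Bernoulli. This was shown for rotations \cite{AS}, for a mixing rank one map \cite{BS}, and, with real valued cocycles, for typical translation flows \cite{DK} and some Kochergin flows \cite{No}. All of these fibers are loosely Kronecker. This is not necessary.

\begin{theorem}\label{thm:std}
There is an ergodic transformation $T$ of entropy zero such that
\begin{enumerate}[label=(\alph*),nosep]
\item $T$ is not loosely Bernoulli;
\item $\FF(T)$ and $\FF(T^2)$ are standard;
\item the automorphism $[T,T^{-1}]$ is Bernoulli.
\end{enumerate}
\end{theorem}

For this $T$ the automorphism $[T,\Id]$ is not even loosely Bernoulli, because its induced map on $\{\xi_0=1\}$ has $T$ as a factor \cite{Fe}. The example rests on the observation that two symmetric random walks can move in parallel on one scale and as mirror images on another, whereas an $\bar f$-match must preserve the order on all scales. Our blocks have $k$ well separated scales and differ only in the orientation of each scale. This gives $2^k$ blocks that are far apart in $\bar f$ but almost indistinguishable for the walker.

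We complement the counterexamples with two positive results. The first extends the theorem of Feldman and Rudolph.

\begin{theorem}\label{thm:rank}
If $T$ is ergodic and has local rank one, then $\FF(T)$ is standard. In particular, this holds for all ergodic systems of finite rank, such as ergodic interval exchanges.
\end{theorem}

Horocycle maps are loosely Kronecker by a theorem of M.~Ratner \cite{Ra}, but they have infinite spectral multiplicity and so are not of local rank one. Their orbits are matched with a slope different from $1$, which is the source of nonstandardness in Theorem \ref{thm:non}. Nevertheless we have the following.

\begin{theorem}\label{thm:horo}
Let $T$ be the time-one map of the horocycle flow on $\Gamma\backslash\mathrm{PSL}_2(\R)$, where $\Gamma$ is a cocompact lattice. Then $\FF(T)$ is standard.
\end{theorem}

The proof makes repeated attempts to find a match of very small slope. It succeeds because the series $\sum 1/(i\log i)$ diverges.

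We do not know whether every Kakutani class of entropy zero contains a transformation with a standard filtration.

\paragraph{Plan of the paper:} Section \ref{sec:pre} recalls the $\bar f$-metric and puts Vershik's criterion in terms of couplings. Section \ref{sec:coup} contains four coupling estimates, which are the probabilistic input for the rest of the paper. Theorem \ref{thm:non} is proved in Section \ref{sec:non} and Theorem \ref{thm:std} in Section \ref{sec:std}. Theorems \ref{thm:rank} and \ref{thm:horo} are proved in Section \ref{sec:pos}.

\section{Definitions and Preliminaries}\label{sec:pre}

The letter $C$ denotes absolute constants that may change from line to line. We regard a finite partition as a map into a finite set with the discrete metric.

\subsection{Kakutani equivalence}

Two ergodic automorphisms are \emph{Kakutani equivalent} if they have isomorphic induced maps. For finite words $u,v$ let $\lcs(u,v)$ be the length of a longest common subsequence. If both have length $N$, put $\bar f(u,v)=1-\lcs(u,v)/N$.

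\begin{theorem}[\cite{Ka}, \cite{ORW}]\label{thm:kak}
Let $T$ be an ergodic automorphism of a nonatomic Lebesgue space.
\begin{enumerate}[label=(\alph*),nosep]
\item $T$ is loosely Kronecker if and only if for every finite partition $\PP$, every $\eps>0$ and all large $N$, there is a set of measure greater than $1-\eps$ whose $\PP$-names of length $N$ are pairwise $\eps$-close in $\bar f$. It suffices to check this for an increasing sequence of partitions that generates the $\sigma$-algebra.
\item $T$ is Kakutani equivalent to a transformation that has the dyadic odometer as a factor. The odometer is loosely Kronecker.
\end{enumerate}
\end{theorem}

\subsection{Admissible couplings and Vershik's criterion}

By \emph{the walk} we mean $X_n=X_0+\zeta_1+\dots+\zeta_{2n}$, where $X_0\in\Z$ and the \emph{tosses} $\zeta_t=\pm\frac12$ are independent and fair. Thus a \emph{step} consists of two tosses and moves the walk by $-1$, $0$ or $1$. We have $\operatorname{Var}X_n=n/2$ and $\Pb(X_n=i)\le C/\sqrt n$.

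\begin{definition}
A coupling of two walks $X,Y$ is \emph{admissible} if their tosses $\zeta_t,\zeta'_t$ are adapted to a common increasing family $(\mathcal G_t)$ and each of $\zeta_t,\zeta_t'$ is fair conditionally on $\mathcal G_{t-1}$.
\end{definition}

Every coupling of two fair tosses is a mixture of $\zeta'=\zeta$ and $\zeta'=-\zeta$. By backward induction, the extrema of $\E\,\phi(X_n,Y_n)$ over admissible couplings are therefore attained at couplings in which $\zeta'_t/\zeta_t$ is a function of $\zeta_1,\dots,\zeta_{t-1}$. These finitely many couplings correspond to the automorphisms of the binary tree of height $2n$.

To \emph{steer $X-Y$ to $z\in\Z$} means to use opposite tosses until the difference of the walks equals $z$, and equal tosses from then on. Up to that moment the difference moves as a simple random walk. Hence
\begin{equation}\label{eq:steer}
\Pb(X_n-Y_n\ne z)\le C\,|X_0-Y_0-z|/\sqrt n .
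\end{equation}

Let $f$ be a measurable map from $\Omega$ to a compact space with metric $d$. Define
\[
\rho_n(x,y)=\min\E\,d\big(f(T^{X_n}x),f(T^{Y_n}y)\big),\qquad
\bar\rho_n(f)=\iint\rho_n\,d\mu\,d\mu,
\]
where the minimum is over admissible couplings with $X_0=Y_0=0$. Conditioning on the first $n$ steps gives
\begin{equation}\label{eq:dp}
\rho_{n+m}(x,y)=\min\E\,\rho_m(T^{X_n}x,T^{Y_n}y).
\end{equation}
In particular, the independent coupling gives
\begin{equation}\label{eq:ind}
\rho_{n+m}\le(Q\otimes Q)^n\rho_m,\qquad\text{where } Q\phi=\tfrac14(\phi\circ T^{-1}+2\phi+\phi\circ T).
\end{equation}
So $\bar\rho_n(f)$ is nonincreasing in $n$.

\begin{proposition}\label{prop:crit}
$\FF(T)$ is standard if and only if $\bar\rho_n(\PP)\to0$ for every finite partition $\PP$ of $\Omega$. It suffices to check this for an increasing sequence of partitions that generates the $\sigma$-algebra.
\end{proposition}

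\begin{proof}
We use Vershik's criterion (\cite{V95}, see also \cite{ES}). The atoms of the $n$-th term of a dyadic filtration are binary trees with $2^n$ leaves. Given a finite partition, define the distance between two such trees as the least fraction of leaves whose labels disagree under an isomorphism of the trees. The mean distance between two independent trees is nonincreasing in $n$. The criterion says that the filtration is standard if and only if this mean tends to $0$ for every finite partition. Changing the labels on a set of measure $\eps$ changes the mean by at most $2\eps$, so a dense family of partitions is enough. The same remark gives the last assertion of the proposition.

The preimages of $(\xi,z)$ under $[T,\Id]^{2n}$ have second coordinates $T^{X_n}(T^{-n}z)$, where $X$ runs over the paths of the walk started at $0$. Hence for the partition given by $\PP(x)$, the mean distance at level $2n$ is $\bar\rho_n(\PP)$. For the partition given by $(\xi_0,\dots,\xi_{2m-1},\PP(x))$, it is at most $\bar\rho_{n-m}(\bigvee_{|i|\le m}T^i\PP)$, as one sees by using equal tosses in the last $m$ steps. Every finite partition is approximately refined by one of this form.
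\end{proof}

\subsection{Block systems}\label{sec:block}

Let $A_0,A_1,\dots$ be finite alphabets and let $\theta_m:A_{m+1}\to A_m^{R_m}$ be maps, where $R_m\ge2$. Put $h_0=1$ and $h_{m+1}=R_mh_m$. An \emph{$m$-block} with \emph{letter} $a\in A_m$ is the word $(a,0)(a,1)\dots(a,h_m-1)$. Let $\Omega$ be the set of sequences $x=(x_m)_{m\ge0}$ in which each $x_m$ is a bi-infinite concatenation of $m$-blocks and
\[
x_{m+1}(i)=(b,t)\quad\Longrightarrow\quad x_m(i)=\big(\theta_m(b)_{\lfloor t/h_m\rfloor},\ t\bmod h_m\big).
\]
This is an inverse limit of nonempty compact sets. Let $T$ be the shift on $\Omega$ and let $\mu$ be any ergodic invariant measure. We call $(\Omega,\mu,T)$ a \emph{block system}.

Let $\PP_m$ be the partition given by $x_m(0)=(a,t)$, so that $x_m$ is the $\PP_m$-name of $x$. By invariance, $t$ is uniformly distributed conditionally on $a$. It follows that $\mu$ is nonatomic and that the increasing sequence $(\PP_m)$ generates the $\sigma$-algebra mod $0$. Counting names shows that $T$ has entropy zero if $h_m^{-1}\log|A_m|\to0$.

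\section{Some coupling estimates}\label{sec:coup}

For $E\subset\Z^2$ let $H_n(E;i,j)$ be the maximum of $\Pb((X_n,Y_n)\in E)$ over admissible couplings started at $(i,j)$. It is subadditive in $E$ and satisfies the analogue of \eqref{eq:dp} with a maximum. Walks started at $(i',j')$ can be steered onto a given pair started at $(i,j)$. So \eqref{eq:steer} gives
\begin{equation}\label{eq:lip}
|H_n(E;i,j)-H_n(E;i',j')|\le C\big(|i-i'|+|j-j'|\big)/\sqrt n .
\end{equation}

The first two lemmas describe sets that no admissible coupling is likely to hit. Lemma \ref{lem:line} is a qualitative form of an anti-concentration bound for martingales due to Gurel-Gurevich, Peres and Zeitouni \cite{GPZ}. We include a short proof.

\begin{lemma}\label{lem:line}
Let $\lambda\ne\lambda'$ lie in $(0,1]$, let $R>0$, and let $E=\{(i,j):|\lambda i-\lambda'j|\le R\}$. Then $\sup_{i,j}H_n(E;i,j)\to0$.
\end{lemma}

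\begin{proof}
Denote the supremum by $q_n$. It is nonincreasing. Under an admissible coupling, $Z_n=\lambda X_n-\lambda'Y_n$ is a martingale with increments bounded by $2$. By the triangle inequality in $L^2$, their conditional variances are at least $v=(\lambda-\lambda')^2/2$. Hence $\E Z_n^2\ge Z_0^2+vn$, while Azuma's inequality gives $\E Z_n^4\le C(Z_0^4+n^2)$. By the Paley--Zygmund inequality, $\Pb(Z_n^2\ge vn/2)\ge c$ for some $c>0$ that depends only on $v$.

If $|Z_n|>R+2m$, then $E$ cannot be reached in $m$ further steps. Therefore $q_{n+m}\le(1-c)q_m$ for each $m$ and all large $n$. So $q_n\to0$.
\end{proof}

\begin{lemma}\label{lem:random}
For every $\delta>0$ there is $M(\delta)$ with the following property. Let $h\ge1$, and let $\pi,\pi':\Z\to\Z$ be nondecreasing maps all of whose fibers have between $h$ and $2h$ elements. Let $(a(q))_{q\in\Z}$ be independent and uniformly distributed in an alphabet of size $M\ge M(\delta)$, and put
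\[
E=\{(i,j):\ \pi(i)\ne\pi'(j),\ a(\pi(i))=a(\pi'(j))\}.
\]
Then, as $K\to\infty$ along powers of $2$,
\[
\Pb\big(H_{K^2h^2}(E;i,j)\le\delta\text{ for all }0\le i,j<K^4h\big)\to1 .
\]
\end{lemma}

It will be essential that $M(\delta)$ does not depend on $h$.

\begin{proof}
Put $n=K^2h^2$, $V_K(i,j)=H_n(E;i,j)$ and $e_K=\sup_{i,j}\E V_K(i,j)$. The variable $V_K(i,j)$ depends on finitely many of the $a(q)$. Changing one of them changes it by at most
\[
c_q=\Pb(\pi(X_n)=q)+\Pb(\pi'(Y_n)=q),
\]
a number that does not depend on the coupling. We have $\sum c_q=2$ and $c_q\le C/K$, so $\sum c_q^2\le C/K$. The bounded differences inequality \cite{McD} bounds the probability of exceeding the mean by $t$ by $\exp(-2t^2/\sum c_q^2)$. Thus $V_K(i,j)>e_K+K^{-1/4}$ has probability at most $\exp(-\sqrt K/C)$.

Let $S\subset\Z^2$ be a square of side $K^4h$. Apply the last bound at the $K^8$ points of a grid of mesh $h$ in $S$, and use \eqref{eq:lip} at the other points. This gives
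\begin{equation}\label{eq:square}
\Pb\Big(\max_SV_K>e_K+CK^{-1/4}\Big)\le K^8\exp(-\sqrt K/C).
\end{equation}

Now center $S$ at $(i,j)$. By Chebyshev's inequality, at any fixed time up to $3n$ the pair of walks is outside $S$ with probability at most $C/K$, whatever the coupling. This has two consequences. First, $V_{2K}(i,j)\le\max_SV_K+C/K$, and so \eqref{eq:square} yields
\[
e_{2K}\le e_K+CK^{-1/4}.
\]
Second, each side of $S$ meets at most $K^4+1$ fibers, so that
\[
e_K\le (K^4+1)^2/M+C/K.
\]
Use the second bound at a power of two $K_0$, and sum the first one over $K_0,2K_0,\dots$. For all powers of two $K\ge K_0$ we get
\[
e_K\le (K_0^4+1)^2/M+CK_0^{-1/4}.
\]
Choose $K_0$ and then $M(\delta)$ to make this less than $\delta/2$. The lemma now follows from \eqref{eq:square}.
\end{proof}

In contrast with Lemma \ref{lem:line}, a curve can be hit if its slope differs from $1$ by only a small multiple of $1/\log n$.

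\begin{lemma}\label{lem:track}
There are absolute constants $\eps_0\in(0,1)$ and $j_0\in\N$ with the following property. Let $j>j_0$ and $n=4^j$. Let $\varphi:\R\to\R$ be $(\eps_0/j)$-Lipschitz, and suppose that $|X_0-Y_0-\varphi(Y_0)|\le\eps_02^j$. Then there is an admissible coupling with
\[
\Pb\big(|X_n-Y_n-\varphi(Y_n)|\le1\big)\ge3/4 .
\]
\end{lemma}

\begin{proof}
We use stages $i=j,j-1,\dots,j_0+1$. Stage $i$ begins when $4^i$ steps remain and lasts $3\cdot4^{i-1}$ steps. Let $Y^{(i)}$ be the position of $Y$ at its beginning. During stage $i$ we steer $X-Y$ to an integer nearest to $\varphi(Y^{(i)})$. In the last $4^{j_0}$ steps we use equal tosses.

By \eqref{eq:steer}, stage $j$ fails with probability at most $C(\eps_0+2^{-j})$. For $i<j$, the probability that stage $i+1$ succeeds and stage $i$ fails is at most
\[
C2^{-i}\Big(\frac{\eps_0}{j}\,\E|Y^{(i)}-Y^{(i+1)}|+1\Big)\le C\Big(\frac{2\eps_0}{j}+2^{-i}\Big).
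\]
So some stage fails with probability at most $C(3\eps_0+2^{-j_0})$. If none fails, then $|X_n-Y_n-\varphi(Y_n)|\le\frac12+\eps_04^{j_0}$. It remains to take $j_0$ large and then $\eps_0$ small.
\end{proof}

The last coupling concerns simple random walks, with steps $\pm1$. It looks into the future, and we use it only for the Bernoulli property.

\begin{lemma}\label{lem:two}
For $g\in\N$ and $\delta>0$ there are an integer $B(g,\delta)$ and a coupling of two simple random walks $S,S'$ started at $0$ such that almost surely
\begin{enumerate}[label=(\alph*),nosep]
\item $|S_t+S'_t|\le B(g,\delta)$ for all $t$;
\item $S_t\equiv S'_t\pmod g$ and $S_{t+1}-S_t=S'_{t+1}-S'_t$ for all $t$ outside a set of upper density at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $S$ into pieces, ending each piece when its displacement first reaches $\pm g$. By the strong Markov property and symmetry, the pieces are $\epsilon_1\gamma_1,\epsilon_2\gamma_2,\dots$. Here the $\gamma_i$ are i.i.d.\ paths with displacement $g$ and finite mean duration, and the $\epsilon_i$ are fair signs, independent of each other and of the paths.

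Divide the signs into consecutive groups of $L=\lceil\delta^{-2}\rceil$. In a group with sum $\Sigma$, choose uniformly at random $|\Sigma|$ of the signs that agree with the sign of $\Sigma$, and reverse them. Do this independently in all groups. A new group is exchangeable, and its sum $-\Sigma$ has the law of $\Sigma$. Hence the new signs $\epsilon'_i$ are again independent and fair, and the concatenation $S'$ of the pieces $\epsilon_i'\gamma_i$ is a simple random walk.

At the end of each group we have $S'=-S$. This gives (a) with $B=2Lg$. Both walks start each piece at a multiple of $g$, so the relations in (b) hold throughout each piece that was not reversed. By the law of large numbers, the reversed pieces fill a set of times of density $\E|\Sigma|/L\le L^{-1/2}\le\delta$.
\end{proof}

\section{Loosely Kronecker sceneries with nonstandard filtration}\label{sec:non}

\subsection{Construction of the blocks}

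Put $\delta_m=2^{-m-10}$ and fix alphabets with $|A_m|\ge\max(40,M(\delta_m))$. We define the maps $\theta_m$ together with times $n_m$ that satisfy
\begin{equation}\label{eq:nm}
2n_m\le\delta_mh_m ,
\end{equation}
starting from $n_0=0$.

Suppose that $h=h_m$ and $n_m$ are known. Choose distinct numbers $\lambda_b\in[1-\delta_m,1]$ for $b\in A_{m+1}$, and let $\pi_b(i)=\lfloor\lambda_b\lfloor i/h\rfloor\rfloor$. The fibers of $\pi_b$ have $h$ or $2h$ elements. For a sequence $a\in A_m^\Z$ and a power of two $K$ set
\[
\theta_m(b)=\big(a(\lfloor\lambda_bk\rfloor)\big)_{0\le k<K^4},\qquad n=K^2h^2,\qquad n_{m+1}=n+n_m .
\]
Then $h_{m+1}=K^4h$. In an $(m+1)$-block with letter $b$, position $i$ lies in an $m$-block with letter $a(\pi_b(i))$. We choose $K$ and $a$ so that the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For $b\ne b'$, the set $E_{b,b'}=\{(i,j):a(\pi_b(i))=a(\pi_{b'}(j))\}$ satisfies $H_n(E_{b,b'};i,j)\le2\delta_m$ for all $0\le i,j<h_{m+1}$.
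\item\label{R2} Each letter fills at most one tenth of each word $\theta_m(b)$.
\item\label{R3} The law of $X_n\bmod h$ is within $\delta_m$ of uniform in total variation.
\item\label{R4} We have $2n_{m+1}\le\delta_{m+1}h_{m+1}$ and $K^4\ge1/\delta_m$.
\end{enumerate}

Requirements \ref{R3} and \ref{R4} hold for all large $K$. For the other two, let the $a(q)$ be independent and uniform. If $\pi_b(i)=\pi_{b'}(j)$, then $|\lambda_bi-\lambda_{b'}j|\le2h$. So $E_{b,b'}$ is contained in the union of a set as in Lemma \ref{lem:line} and a set as in Lemma \ref{lem:random}. There are finitely many pairs $b,b'$, and hence \ref{R1} holds with probability tending to $1$ as $K\to\infty$. The same is true of \ref{R2} by the law of large numbers, because $|A_m|\ge40$ and each $a(q)$ is used at most twice in $\theta_m(b)$. Thus a suitable choice exists.

Let $(\Omega,\mu,T)$ be a block system for these data.

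\subsection{Proof of Theorem \ref{thm:non}}

\begin{lemma}\label{lem:LK}
$T$ is loosely Kronecker.
\end{lemma}

\begin{proof}
Every word $\theta_m(b)$ contains $a(0)a(1)\dots a(\lfloor(1-\delta_m)(K^4-1)\rfloor)$ as a subsequence. By \ref{R4}, this subsequence has length at least $(1-2\delta_m)K^4$. Any $\PP_{m+1}$-name of length $N$ contains at least $N/h_{m+1}-2$ complete blocks. Matching such blocks in order, we see that any two $\PP_m$-names of length $N$ are $3\delta_m$-close in $\bar f$ when $N$ is large. The same then holds for $\PP_l$-names with $l\le m$. Let $m\to\infty$ and apply Theorem \ref{thm:kak}(a).
\end{proof}

Call a pair $(x,y)$ \emph{$m$-separated} if $x_m(0)=(b,t)$ and $y_m(0)=(b',t')$ with $b\ne b'$ and $t,t'\in[n_m,h_m-n_m)$.

\begin{lemma}\label{lem:sep}
Let $\rho_n$ be defined by the partition $\PP_0$. If $(x,y)$ is $m$-separated, then
\[
\rho_{n_m}(x,y)\ge1-6\sum_{l<m}\delta_l .
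\]
\end{lemma}

\begin{proof}
This is clear for $m=0$. Assume it for $m$, let $(x,y)$ be $(m+1)$-separated, and run any admissible coupling for $n=n_{m+1}-n_m$ steps. Neither walker can leave its $(m+1)$-block in this time. By \ref{R1}, they end in $m$-blocks with the same letter with probability at most $2\delta_m$. By \ref{R3} and \eqref{eq:nm}, each of them ends outside the positions $[n_m,h_m-n_m)$ of its $m$-block with probability at most $2\delta_m$. Hence $(T^{X_n}x,T^{Y_n}y)$ is $m$-separated with probability at least $1-6\delta_m$. Now apply \eqref{eq:dp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
By \ref{R2} and \eqref{eq:nm}, the $m$-separated pairs have measure at least $\frac9{10}-2\delta_m$. Lemma \ref{lem:sep} gives $\bar\rho_{n_m}(\PP_0)\ge\frac12$ for all $m$. Since $n_m\to\infty$, Proposition \ref{prop:crit} shows that $\FF(T)$ is not standard. Together with Lemma \ref{lem:LK} this proves the first assertion.

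Now let $S$ be any ergodic transformation. By Theorem \ref{thm:kak}(b), it is Kakutani equivalent to an extension $S_1$ of the dyadic odometer. As $T$ is loosely Kronecker, it is isomorphic to a tower with integrable height over an induced map of the odometer. Pull back the inducing set and the height function to $S_1$. This gives a transformation $S_2$ that is Kakutani equivalent to $S$ and has $T$ as a factor. The pullback of $\PP_0$ has the same numbers $\bar\rho_n$ as $\PP_0$, so $\FF(S_2)$ is not standard.
\end{proof}

\section{Non-loosely Bernoulli sceneries with standard filtration}\label{sec:std}

\subsection{Construction of the blocks}

Choose primes $2^{m+20}<p_m<2^{m+21}$ and put $k_m=2m+44$. Then
\begin{equation}\label{eq:pk}
2^{k_m}\ge p_{m+1}^2\qquad\text{and}\qquad\sum_{m\ge0}\frac{2k_m}{p_m}\le\frac1{10}.
\end{equation}
Let $A_m=\mathbb F_{p_m}^2$ be the affine plane over the field with $p_m$ elements. All lengths $h_m$ will be odd.

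We describe stage $m$, writing $p=p_m$, $k=k_m$, $h=h_m$ and $\delta=1/p$. We will choose odd integers $r_1,\dots,r_k\ge p$ and put
\[
g_0=h,\qquad \ell_s=r_sg_{s-1},\qquad g_s=p\,\ell_s,\qquad h_{m+1}=g_k .
\]
An \emph{$\ell_s$-interval} is a set of the form $[q\ell_s,(q+1)\ell_s)\cap\Z$ with $q\in\Z$. Define the digits
\[
d_s(t)=\big(\lfloor t/\ell_s\rfloor\bmod p\big)-\frac{p-1}2,\qquad t\in\Z,\quad 1\le s\le k .
\]
The function $d_s$ has period $g_s$, is constant on $\ell_s$-intervals, and satisfies
\begin{equation}\label{eq:refl}
d_s(-1-t)=-d_s(t).
\end{equation}

For $i\in\Z$ and $y=(b,c)\in\mathbb F_p^2$ let $F(i,y)=(i,b+ci)\in\mathbb F_p^2$. As $i$ varies, $F(i,y)$ runs along a line, and different $y$ give different lines. Put
\[
\Phi(i_1,\dots,i_k)=F\big(i_1,F(i_2,\dots F(i_k,(0,0))\dots)\big).
\]
For $\sigma\in\{\pm1\}^k$ define a scenery of period $h_{m+1}$ by
\begin{equation}\label{eq:z}
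z_\sigma(t)=\Big(\Phi\big(\sigma_1d_1(t),\dots,\sigma_kd_k(t)\big),\ t\bmod h\Big).
\end{equation}
It is a concatenation of $m$-blocks. Using \eqref{eq:pk}, identify $A_{m+1}$ with a subset of $\{\pm1\}^k$. Let $\theta_m(\sigma)$ be the sequence of letters of the $m$-blocks of $z_\sigma$ in $[0,h_{m+1})$.

It remains to choose the $r_s$. Once $g_s$ is known, fix a time $n_s$ such that the following hold for $q\in\{1,2\}$ and all starting points.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For independent walks, $(qX,qY)$ visits every point of $(\Z/g_s\Z)^2$ within $n_s$ steps with probability at least $1-\delta$.
\item\label{S2} The law of $qX_{n_s}\bmod g_s$ is within $\delta$ of uniform in total variation.
\end{enumerate}
This is possible because $g_s$ is odd. We choose the parameters in the order $n_0,r_1,n_1,\dots,r_k,n_k$, taking each $r_s$ so large that
\begin{equation}\label{eq:rs}
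\delta\ell_s\ge4(n_0+\dots+n_{s-1})+2B(g_{s-1},\delta)+2 .
\end{equation}
When stage $m$ is complete, we fix a time $N_m$ for which the conclusions of Lemmas \ref{lem:end} and \ref{lem:dbar} below hold. These lemmas involve stage $m$ only. For $m\ge1$ we also require of $r_1$ that
\begin{equation}\label{eq:r1}
\delta\ell_1\ge4N_{m-1}.
\end{equation}

Let $(\Omega,\mu,T)$ be a block system for these data. It has entropy zero, since $h_{m+1}\ge p_m$ and $|A_{m+1}|\le16p_m^2$.

\subsection{Estimate of the $\bar f$-distance}

We follow the inductive scheme of \cite{Fe} and \cite{ORW}, with directed lines in place of Feldman's patterns. For a word $w$, let $w^\infty$ be its periodic extension. Call a family $(w_a)$ of words of length $g$ \emph{$\alpha$-apart} if
\[
\lcs(u,v)\le\alpha(|u|+|v|)+g
\]
whenever $u$ and $v$ are finite subwords of $w_a^\infty$ and $w_{a'}^\infty$ with $a\ne a'$.

\begin{lemma}\label{lem:fbar}
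Let $(w_a)$ be $\alpha$-apart and let $r\ge p\ge8$. Consider a family of lists $(a_1,\dots,a_p)$ of indices. Assume that each list has distinct entries, and that no two lists have a common subsequence of length $2$. Then the words $w_{a_1}^r\cdots w_{a_p}^r$ are $(\alpha+2/p)$-apart.
\end{lemma}

\begin{proof}
Let $W,W'$ come from two different lists. Fix an order preserving match between subwords $u$ of $W^\infty$ and $v$ of $(W')^\infty$, and put $\Lambda=|u|+|v|$ and $\ell=rg$. We call the factors $w_a^r$ \emph{runs}. The words $u$ and $v$ together meet at most $\Lambda/\ell+4$ runs. Since the match preserves order, it joins at most $\Lambda/\ell+4$ pairs of runs, and its parts in different pairs occupy disjoint subwords of $u$ and of $v$.

The pairs of runs with different indices thus contribute at most $\alpha\Lambda+g(\Lambda/\ell+4)$ matched symbols.

In the same way, the match joins at most $\Lambda/(p\ell)+4$ pairs consisting of a copy of $W$ and a copy of $W'$. Within such a pair it joins at most one pair of runs with equal indices. Indeed, two of them would give a common subsequence of length $2$ of the two lists. So the pairs of runs with equal indices contribute at most $\Lambda/p+4\ell$.

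The total is at most $(\alpha+1/r+1/p)\Lambda+8\ell\le(\alpha+2/p)\Lambda+p\ell$.
\end{proof}

\begin{lemma}\label{lem:notLB}
$T$ is not loosely Bernoulli.
\end{lemma}

\begin{proof}
For $a\in A_m$ let $w_a=\theta_0\cdots\theta_{m-1}(a)\in A_0^{h_m}$. We pass from level $m$ to level $m+1$ in $k$ steps. For $y\in\mathbb F_p^2$ and signs $\sigma_1,\dots,\sigma_s$, define by concatenation
\[
w_{y,\sigma_1\dots\sigma_s}=\prod_{i=-(p-1)/2}^{(p-1)/2}\big(w_{F(\sigma_si,\,y),\ \sigma_1\dots\sigma_{s-1}}\big)^{r_s}.
\]
By \eqref{eq:z}, the word of the letter $\sigma\in A_{m+1}$ is $w_{(0,0),\sigma}$.

The lists of indices used in step $s$ satisfy the hypothesis of Lemma \ref{lem:fbar}. Each has distinct entries. Two lists with different $\sigma_1\dots\sigma_{s-1}$ are disjoint. Two lists with different $y$ share at most one entry, as two lines share at most one point. Two lists that differ only in $\sigma_s$ are reverses of each other.

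The words of level $0$ are $0$-apart. By induction and \eqref{eq:pk}, the family $(w_a)_{a\in A_m}$ is $\frac1{10}$-apart for every $m$.

Put $N=10h_m$. The $m$-blocks come in groups of $r_1\ge p_m$ equal ones. So outside a set of measure at most $10/p_m$, the $\PP_0$-name of length $N$ of $x$ is a subword of $w_a^\infty$, where $a$ is the letter of $x_m(0)$. The first coordinate of $a$ is $\sigma_1d_1(t)$, where $x_{m+1}(0)=(\sigma,t)$. It is uniform in $\mathbb F_{p_m}$, so each letter has probability at most $1/p_m$. Hence every set of measure greater than $\frac12$ contains two such points with different letters. Their names satisfy $\lcs\le 2N/10+h_m=3N/10$. Since $N\to\infty$ with $m$, Theorem \ref{thm:kak}(a) shows that $T$ is not loosely Kronecker. As it has entropy zero, it is not loosely Bernoulli.
\end{proof}

\subsection{Couplings in the periodic sceneries}

We keep the notation of stage $m$.

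\begin{lemma}\label{lem:end}
Let $N\ge n_0+\dots+n_k$ and $q\in\{1,2\}$. For all $\sigma,\sigma'\in\{\pm1\}^k$ and $i,j\in\Z$ there is an admissible coupling with $X_0=Y_0=0$ and
\[
\Pb\big(z_\sigma(i+qX_N)\ne z_{\sigma'}(j+qY_N)\big)\le3(k+1)\delta .
\]
\end{lemma}

\begin{proof}
Since $i,j$ are arbitrary, we may assume that $N=n_0+\dots+n_k$. Write $U=i+qX$ and $V=j+qY$. Put $\tau_0=1$ and $\tau_s=\sigma_s\sigma'_s$ for $s\ge1$. We use phases $s=k,k-1,\dots,0$, where phase $s$ lasts $n_s$ steps. Its aim is the relation
\[
V\equiv U\pmod{g_s}\ \text{ if }\tau_s=1,\qquad V\equiv-1-U\pmod{g_s}\ \text{ if }\tau_s=-1 .
\]
We run the walks independently until the relation holds. For the rest of the phase we preserve it, using equal or opposite tosses respectively. By \ref{S1}, a phase fails with probability at most $\delta$.

Let $s\ge1$. At the end of a successful phase $s$, we have $d_s(V)=\tau_sd_s(U)$ by \eqref{eq:refl}. Moreover, $U$ and $V$ are at the same distance from the nearer end of their $\ell_s$-intervals. Afterwards each moves by at most $2(n_0+\dots+n_{s-1})$. By \ref{S2} and \eqref{eq:rs}, the probability that $U$ is close enough to an end to leave its interval is at most $2\delta$.

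So with probability at least $1-3(k+1)\delta$, at time $N$ we have $U\equiv V\pmod h$ and $\sigma_sd_s(U)=\sigma'_sd_s(V)$ for all $s$. Then $z_\sigma(U)=z_{\sigma'}(V)$.
\end{proof}

For a scenery $z$, let $\mathcal L_N(z)$ be the law of $\big(S_{t+1}-S_t,\,z(S_t)\big)_{0\le t<N}$, where $S$ is a simple random walk started at $0$. Let $\bar d$ be Ornstein's distance between laws on words of length $N$. It is the least expected fraction of disagreements over all couplings.

\begin{lemma}\label{lem:dbar}
For all sufficiently large $N$, all $\sigma,\sigma'\in\{\pm1\}^k$ and all $i,j\in\Z$,
\[
\bar d\big(\mathcal L_N(z_\sigma(i+\cdot)),\ \mathcal L_N(z_{\sigma'}(j+\cdot))\big)\le3k\delta .
\]
\end{lemma}

\begin{proof}
Two independent simple random walks on the odd cycle $\Z/g_k\Z$ meet almost surely, and can move together afterwards. Hence shifting $z_\sigma$ changes $\mathcal L_N$ by $o(1)$ in $\bar d$, uniformly in the shift. So we may take $i=j=0$.

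Suppose first that $\sigma'$ is obtained from $\sigma$ by reversing the signs $\sigma_s,\dots,\sigma_k$. Use the coupling of Lemma \ref{lem:two} with $g=g_{s-1}$, and write $B=B(g_{s-1},\delta)$. Consider a time $t$ at which the relations in part (b) of that lemma hold and $S_t\bmod\ell_s\in[B+1,\ell_s-B-1)$. Since $S_t\equiv S'_t\pmod{g_{s-1}}$, the two positions have the same residue mod $h$ and the same digits $d_1,\dots,d_{s-1}$. By part (a), $S'_t$ lies in the same $\ell_s$-interval as $-1-S_t$. So \eqref{eq:refl} gives $d_l(S'_t)=-d_l(S_t)$ for all $l\ge s$. Thus $z_\sigma(S_t)=z_{\sigma'}(S'_t)$, and the next increments agree as well.

By \eqref{eq:rs} and the ergodic theorem for the walk on $\Z/\ell_s\Z$, the remaining times have upper density at most $2\delta$. Therefore $\limsup_N\bar d(\mathcal L_N(z_\sigma),\mathcal L_N(z_{\sigma'}))\le2\delta$. Any two sign vectors are joined by at most $k$ such reversals, and the triangle inequality finishes the proof.
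\end{proof}

\subsection{Proof of Theorem \ref{thm:std}}

Part (a) is Lemma \ref{lem:notLB}. Let $G_m$ be the set of $x$ such that $x_m$ agrees on $[-2N_m,2N_m]$ with a shift of one of the sceneries $z_\sigma$ of stage $m$. The $(m+1)$-blocks come in groups of equal ones, and the length of a group is the number $\ell_1$ of stage $m+1$. So \eqref{eq:r1} gives $\mu(G_m)\ge1-1/p_{m+1}$.

Fix $l$ and let $m\ge l$. The partition $\PP_m$ refines $\PP_l$. Hence Lemma \ref{lem:end} gives, both for $T$ and for $T^2$,
\[
\bar\rho_{N_m}(\PP_l)\le\frac{3(k_m+1)}{p_m}+\frac2{p_{m+1}} .
\]
This tends to $0$ as $m\to\infty$, and (b) follows from Proposition \ref{prop:crit}.

For (c) we use two theorems of Ornstein \cite{Or}. A stationary finite valued process is \emph{very weak Bernoulli} if for each $\eps>0$ there is $N$ such that the conditional law of the next $N$ symbols given the past is, on average, $\eps$-close in $\bar d$ to their unconditional law. Such a process generates a Bernoulli factor. Moreover, an automorphism generated by an increasing sequence of Bernoulli factors is Bernoulli.

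Consider the process defined by the automorphism $[T,T^{-1}]$ and the partition given by $(\xi_0,\PP_l(x))$. Its past is measurable with respect to $x$ and $(\xi_t)_{t<0}$. Given these, the next $N$ symbols have law $\mathcal L_N(x_l)$. By convexity of $\bar d$ and Lemma \ref{lem:dbar}, the average distance in the definition, for $N=N_m$ and $m\ge l$, is at most
\[
\iint\bar d\big(\mathcal L_{N_m}(x_m),\mathcal L_{N_m}(y_m)\big)\,d\mu(x)\,d\mu(y)\le\frac{3k_m}{p_m}+\frac2{p_{m+1}} .
\]
This tends to $0$, so the process is very weak Bernoulli. As $l\to\infty$ the corresponding factors increase to the whole system. This proves (c).\qed

\section{Standardness for finite rank systems and horocycle maps}\label{sec:pos}

\subsection{Proof of Theorem \ref{thm:rank}}

A transformation has \emph{local rank one} if there is $c>0$ with the following property. For every finite partition $\PP$ and every $\eps>0$ there are Rokhlin towers of arbitrarily large height $h$ and of measure at least $c$, such that the $\PP$-names of length $h$ of any two points of the base differ in at most $\eps h$ places. Finite rank implies local rank one, and ergodic interval exchanges have finite rank \cite{Fer}.

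Fix $\PP$ and let $D=\lim\bar\rho_n(\PP)$.

\begin{lemma}\label{lem:01}
If $T$ is ergodic, then $\rho_n\to D$ in $L^1(\mu\otimes\mu)$.
\end{lemma}

\begin{proof}
By the spectral theorem and ergodicity, $Q^n$ converges strongly in $L^2$ to the projection onto the constants. So the right-hand side of \eqref{eq:ind} tends to $\bar\rho_m(\PP)$ in $L^2$ as $n\to\infty$. Letting $m\to\infty$ we obtain $\iint(\rho_n-D)_+\to0$. Since also $\iint(\rho_n-D)\to0$, the lemma follows.
\end{proof}

Let $\eps<\frac16$ and take a tower as in the definition, with $h$ large. Let $x$ and $y$ lie in levels $i,j\in[h/3,2h/3]$ with $|i-j|\le\eps h$. Such pairs have measure at least $c^2\eps/4$. Put $n=\lfloor\eps h^2\rfloor$ and steer $X-Y$ to $j-i$. Then $T^{X_n}x$ and $T^{Y_n}y$ lie in the same atom of $\PP$ unless one of three things happens.
\begin{itemize}[nosep]
\item The steering fails. By \eqref{eq:steer}, this has probability at most $C\sqrt\eps$.
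\item We have $i+X_n\notin[0,h)$. By Chebyshev's inequality, this has probability at most $C\eps$.
\item The number $i+X_n$ is one of the at most $\eps h$ places where the two names differ. This has probability at most $C\eps h/\sqrt n\le C\sqrt\eps$.
\end{itemize}
So for infinitely many $n$ we have $\rho_n\le C\sqrt\eps$ on a set of measure at least $c^2\eps/4$. Lemma \ref{lem:01} gives $D\le C\sqrt\eps$. Hence $D=0$, and Proposition \ref{prop:crit} applies.\qed

\subsection{Proof of Theorem \ref{thm:horo}}

\paragraph{Outline of the proof:} Lemma \ref{lem:tangent} shows that any two orbits have, on every scale, a stretch where they run close together with relative speed close to $1$. In Proposition \ref{prop:align} we try on many scales to bring the walkers to the middle of such a stretch, where Lemma \ref{lem:track} applies. This aligns them with probability at least $\frac14$. Unique ergodicity then improves this to the full criterion.

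\medskip
Let $G=\mathrm{PSL}_2(\R)$, let $\mu$ be the Haar measure on $\Omega=\Gamma\backslash G$, and let $d$ be a Riemannian distance on $\Omega$. Put
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
v_c=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
a_L=\begin{pmatrix}L^{1/2}&0\\0&L^{-1/2}\end{pmatrix},
\]
so that $Tx=xu_1$. The horocycle flow is minimal, mixing and uniquely ergodic (see \cite{Fu}). The map $T$ is uniquely ergodic too. Indeed, the translates of a $T$-invariant measure by $u_t$, $0\le t\le1$, average to $\mu$, which is ergodic for $T$. As in \cite{Ra}, we use the identity
\begin{equation}\label{eq:shear}
v_cu_b=u_{b/(1+cb)}\begin{pmatrix}(1+cb)^{-1}&0\\c&1+cb\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:tangent}
There is $K$ such that for all $x,y\in\Omega$ and $L\ge1$ we have $yu_t=xu_sv_c$ for some $|s|,|t|\le KL$ and $0<c\le1/L$.
\end{lemma}

\begin{proof}
The sets $O_K=\{u_sv_cu_{-t}:|s|,|t|<K,\ 0<c<1\}$ are open in $G$. The sets $\{(x,y):y\in xO_K\}$ are therefore open, and they increase with $K$. They cover $\Omega\times\Omega$, because the horocycle orbit of $y$ meets $xO_1$. By compactness one of them is all of $\Omega\times\Omega$, which is the case $L=1$. For general $L$, apply this to $xa_L$ and $ya_L$, and use $a_Lu_ta_L^{-1}=u_{Lt}$ and $a_Lv_ca_L^{-1}=v_{c/L}$.
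\end{proof}

Given a neighborhood $\mathcal U$ of the identity in $G$, call a pair $(x,y)$ \emph{$\mathcal U$-aligned} if $y\in xu_\tau\mathcal U$ for some $|\tau|\le1$.

\begin{proposition}\label{prop:align}
For every $\mathcal U$ there is $n$ with the following property. For all $x,y\in\Omega$ there is an admissible coupling under which $(T^{X_n}x,T^{Y_n}y)$ is $\mathcal U$-aligned with probability at least $\frac14$.
\end{proposition}

\begin{proof}
Fix an integer $B\ge16/\eps_0$, with $\eps_0$ from Lemma \ref{lem:track}. For large $j$ put $r=2^j$ and $L=Bj2^j$.

\emph{An attempt at scale $j$} begins when $2L^2+4^j$ steps remain. Denote the current points by $x,y$, and count $X,Y$ and time from this moment. Take $s,t,c$ from Lemma \ref{lem:tangent}. For $2L^2$ steps, steer $X-Y$ to an integer nearest to $s-t$. The attempt \emph{succeeds} if the steering has succeeded by then and $|Y_{2L^2}-t|\le r$.

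We claim that this has probability at least $\kappa/j$, where $\kappa>0$ depends only on $K$ and $B$. By the central limit theorem, the steering succeeds within $L^2$ steps with probability at least some $\kappa_1=\kappa_1(K)>0$. Choose $K'=K'(K)$ with $\Pb(|Y_{L^2}|>K'L)\le\kappa_1/2$. The increment of $Y$ over the next $L^2$ steps is independent of the past. If $|Y_{L^2}|\le K'L$, then by the local limit theorem this increment brings $Y$ within $r$ of $t$ with probability at least $\kappa_2r/L$, where $\kappa_2=\kappa_2(K)>0$. Since $r/L=1/(Bj)$, the claim follows.

\emph{After a successful attempt}, $4^j$ steps remain. Put $\psi(b)=b/(1+cb)-b$ for $|b|\le4r$, and extend $\psi$ continuously by constants. On this interval $|cb|\le4/(Bj)\le\frac14$, and so
\[
|\psi'(b)|=|(1+cb)^{-2}-1|\le4|cb|\le\eps_0/j .
\]
Let $\varphi(Y)=s-t+\psi(Y-t)$. At the present moment $|X-Y-\varphi(Y)|\le\frac12+\eps_0r/j\le\eps_0r$. Use the coupling of Lemma \ref{lem:track} for the remaining steps. During them $Y$ has displacement greater than $3r$ with probability less than $\frac14$. So with probability at least $\frac12$ the final positions satisfy
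\[
|b|\le4r\quad\text{and}\quad|\tau|\le1,\qquad\text{where }\ b=Y-t,\quad \tau=s+\frac b{1+cb}-X .
\]
In that case \eqref{eq:shear} gives $yu_Y=xu_sv_cu_b=xu_Xu_\tau g$, where the entries of $g$ are within $C/j$ of those of the identity. Hence the final pair is $\mathcal U$-aligned, provided that $j\ge j_1$ for a suitable $j_1=j_1(\mathcal U)$.

\emph{The schedule of attempts.} Define $j_{i+1}=j_i+\lceil\log_2(2Bj_i)\rceil$. Then $4^{j_{i+1}}\ge2(Bj_i2^{j_i})^2+4^{j_i}$. So after a failed attempt at scale $j_{i+1}$ there is time for an attempt at scale $j_i$; we use equal tosses while waiting for it. We have $j_i=O(i\log i)$, and hence $\sum1/j_i=\infty$. Choose $I$ with $\prod_{i\le I}(1-\kappa/j_i)\le\frac12$, and let $n=4^{j_{I+1}}$. Make attempts at the scales $j_I,j_{I-1},\dots,j_1$ until one succeeds. The bound $\kappa/j$ holds for all starting points, so some attempt succeeds with probability at least $\frac12$. This proves the proposition.
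\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
Let $\rho_n$ be defined by the identity map of $(\Omega,d)$, and let $D=\lim\bar\rho_n$. Each $\rho_n$ is a minimum of finitely many continuous functions, so it is continuous. For any points $x_n$, every weak limit of the laws of $T^{X_n}x_n$ is $T$-invariant and hence equals $\mu$. So the right-hand side of \eqref{eq:ind} converges uniformly to $\bar\rho_m$ as $n\to\infty$. It follows that the numbers $M_m=\max\rho_m$ satisfy $M_m\ge D$ and $M_m\to D$.

Suppose that $D>0$. Choose $\delta\in(0,1)$ such that $d(z,zu_\theta)\le D/4$ for all $z$ and $|\theta|\le\delta$. Given $m$, choose $\mathcal U$ such that $d(zu_i,zgu_i)\le D/4$ for all $z$, all $g\in\mathcal U$ and $|i|\le m$. Using equal tosses, we see that
\begin{equation}\label{eq:half}
\rho_m(x',y')\le D/2\qquad\text{whenever }y'\in x'u_\theta\,\mathcal U\text{ with }|\theta|\le\delta .
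\end{equation}

Take $n$ from Proposition \ref{prop:align}. Fix $x,y$ and the coupling which that proposition provides for them. Let $\vartheta$ be uniform in $[-2,2]$ and independent of the walks, and apply the same coupling to the pair $(xu_\vartheta,y)$. With probability at least $\frac14$ we have $yu_{Y_n}\in xu_{X_n}u_\tau\mathcal U$ for some $|\tau|\le1$, which can be chosen as a function of $(X_n,Y_n)$. Given this, $|\tau-\vartheta|\le\delta$ has probability $\delta/2$. In that case \eqref{eq:half} applies to the pair $(xu_\vartheta u_{X_n},\,yu_{Y_n})$. By \eqref{eq:dp},
\[
\frac14\int_{-2}^2\rho_{n+m}(xu_\vartheta,y)\,d\vartheta\le\frac\delta8\cdot\frac D2+\Big(1-\frac\delta8\Big)M_m .
\]
The integral of the left-hand side over $x$ and $y$ is $\bar\rho_{n+m}\ge D$. The number $\delta$ does not depend on $m$. Letting $m\to\infty$ gives $D\le D-\delta D/16$, a contradiction. Hence $D=0$.

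Finally, let $(x,y)$ have law $\mu\otimes\mu$, and use an optimal coupling for $\rho_n(x,y)$, chosen measurably among the finitely many tree automorphisms. The points $T^{X_n}x$ and $T^{Y_n}y$ both have law $\mu$, and their expected distance tends to $0$. By Lusin's theorem, for every finite partition $\PP$ they lie in the same atom with probability tending to $1$. Thus $\bar\rho_n(\PP)\to0$, and $\FF(T)$ is standard by Proposition \ref{prop:crit}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} R.~Adler, P.~Shields, Skew products of Bernoulli shifts with rotations, \emph{Israel J. Math.} 12 (1972), 215--222.

\bibitem{BKW} S.~Banerjee, P.~Kunde, D.~Wei, Slow entropy of some combinatorial constructions, \emph{Nonlinearity} 36 (2023).

\bibitem{BS} R.~Burton, P.~Shields, A mixing $T$ for which $T$--$T^{-1}$ is Bernoulli, \emph{Monatsh. Math.} 95 (1983), 89--98.

\bibitem{DK} C.~Dong, A.~Kanigowski, Bernoulli property for certain skew products over hyperbolic systems, arXiv:1912.08132.

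\bibitem{ES} M.~\'Emery, W.~Schachermayer, On Vershik's standardness criterion and Tsirelson's notion of cosiness, \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755 (2001), 265--305.

\bibitem{Fe} J.~Feldman, New $K$-automorphisms and a problem of Kakutani, \emph{Israel J. Math.} 24 (1976), 16--38.

\bibitem{FR} J.~Feldman, D.~Rudolph, Standardness of sequences of $\sigma$-fields given by certain endomorphisms, \emph{Fund. Math.} 157 (1998), 175--189.

\bibitem{Fer} S.~Ferenczi, Systems of finite rank, \emph{Colloq. Math.} 73 (1997), 35--65.

\bibitem{FRW} M.~Foreman, D.~Rudolph, B.~Weiss, The conjugacy problem in ergodic theory, \emph{Ann. of Math.} 173 (2011), 1529--1586.

\bibitem{Fu} H.~Furstenberg, The unique ergodicity of the horocycle flow, \emph{Recent Advances in Topological Dynamics}, Lecture Notes in Math. 318 (1973), 95--115.

\bibitem{GPZ} O.~Gurel-Gurevich, Y.~Peres, O.~Zeitouni, Localization for controlled random walks and martingales, \emph{Electron. Commun. Probab.} 19 (2014).

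\bibitem{HH} D.~Heicklen, C.~Hoffman, $[T,T^{-1}]$ is not standard, \emph{Ergodic Theory Dynam. Systems} 18 (1998), 875--878.

\bibitem{HHR} D.~Heicklen, C.~Hoffman, D.~Rudolph, Entropy and dyadic equivalence of random walks on a random scenery, \emph{Adv. Math.} 156 (2000), 157--179.

\bibitem{Ho} C.~Hoffman, A zero entropy $T$ such that the $[T,\mathrm{Id}]$ endomorphism is nonstandard, \emph{Proc. Amer. Math. Soc.} 128 (2000), 183--188.

\bibitem{HR} C.~Hoffman, D.~Rudolph, If the $[T,\mathrm{Id}]$ automorphism is Bernoulli then the $[T,\mathrm{Id}]$ endomorphism is standard, \emph{Studia Math.} 155 (2003), 195--206.

\bibitem{Kal} S.~Kalikow, $T,T^{-1}$ transformation is not loosely Bernoulli, \emph{Ann. of Math.} 115 (1982), 393--409.

\bibitem{Ka} A.~Katok, Monotone equivalence in ergodic theory, \emph{Math. USSR-Izv.} 11 (1977), 99--146.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, \emph{Surveys in Combinatorics 1989}, London Math. Soc. Lecture Note Ser. 141, 148--188.

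\bibitem{Me} I.~Meilijson, Mixing properties of a class of skew-products, \emph{Israel J. Math.} 19 (1974), 266--270.

\bibitem{No} M.~Nowak, Bernoullicity of some skew products with hyperbolic base and Kochergin flow in the fiber, arXiv:2601.17630.

\bibitem{Or} D.~Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.

\bibitem{ORW} D.~Ornstein, D.~Rudolph, B.~Weiss, Equivalence of measure preserving transformations, \emph{Mem. Amer. Math. Soc.} 37 (1982), no.~262.

\bibitem{Ra} M.~Ratner, Horocycle flows are loosely Bernoulli, \emph{Israel J. Math.} 31 (1978), 122--132.

\bibitem{V95} A.~Vershik, Theory of decreasing sequences of measurable partitions, \emph{St. Petersburg Math. J.} 6 (1995), 705--761.

\bibitem{V15} A.~Vershik, Standardness as an invariant formulation of independence, arXiv:1511.06985.

\bibitem{V17} A.~Vershik, The theory of filtrations of subalgebras, standardness, and independence, \emph{Russian Math. Surveys} 72 (2017), 257--333.

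\end{thebibliography}
\end{document}
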